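\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fom}{\mathrm{FO}^{\mathsf M}}
\newcommand{\fomts}{\mathrm{FO}^{\mathsf{mts}}[+,\cdot]}
\newcommand{\esomts}{\mathrm{ESO}^{\mathsf{mts}}[+,\cdot]}
\newcommand{\esohom}{\mathrm{ESO}^{\mathsf{hom}}[+,\cdot]}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\incl}{\sqsubseteq}
\newcommand{\const}{\operatorname{const}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Nat}{\operatorname{Nat}}
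\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\title{Independence Logic with Multiteam Semantics\\ and Homogeneous Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under multiteam semantics, formulae are evaluated on multisets of assignments,
and independence means statistical independence. Gr\"adel and Wilke characterised
inclusion-exclusion logic in this setting by existential second-order logic with
addition, and showed that it cannot express independence. They left open which
arithmetic corresponds to independence logic, and whether conditional
independence adds further power.

We answer both questions. Independence logic and conditional independence logic
are both equivalent to the homogeneous fragment of bounded existential
second-order logic with addition and multiplication. We also determine, by three
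inequalities on arities, exactly when one independence atom defines another over
inclusion-exclusion logic. With one additional divisibility atom, independence
logic captures all properties of the full second-order logic that are closed
under scalar multiplication. This atom is redundant if, and only if, the integers
have a Diophantine definition in the rationals with witnesses of polynomial
height, which would contradict standard conjectures on rational points. Finally,
we deduce from the recent Diophantine definition of $\Z$ in $\Q$ that independence
logic with rational weights captures the recursively enumerable properties that
are invariant under multiplication.
\end{abstract}

\section{Introduction}

Logics of dependence and independence speak about collections of data records.
In team semantics such a collection is a set of assignments, and the expressive
power of independence logic \cite{GV13} is completely understood. It equals that
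of inclusion-exclusion logic and of existential second-order logic \cite{Gal12},
and it does not matter whether conditional independence atoms are admitted
\cite{GaV14}.

If records may be repeated, one works with multiteams, and independence becomes a
quadratic condition on multiplicities. Gr\"adel and Wilke \cite{GW} developed the
logics $\fom[\Omega]$ for this setting and proved two main results. First,
inclusion-exclusion logic corresponds to $\mathrm{ESO}^{\mathsf{mts}}[+]$, an
existential second-order logic with addition in which the quantified functions
are bounded linearly in the size of the multiteam. Second, independence cannot be
defined from downwards closed and union closed atoms. They asked whether
independence logic $\fom[\ind]$ is captured by some natural, restricted form of
multiplication, and whether it can express conditional independence.

There are two obstacles. A formula can enlarge a multiteam only by a power of the
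size of the universe, so the product of two multiplicities is in general too
large to be represented. Further, every formula that holds in a multiteam also
holds in its multiples, so the number $1$ is not definable. We deal with the
first obstacle by splitting numbers into digits of about the square root of the
size of the multiteam. For the second, we guess a unit. The guess may be too
large, which does no harm to homogeneous conditions, but it must not be zero. We
exclude zero by the irrationality of $\sqrt2$, and Pell's equation shows that the
guess $1$ remains available.

\subsection*{Results of this paper}
Our main result, Theorem~\ref{thm:main}, is that
\[
  \fom[\ind]\;\equiv\;\fom[\ind_c]\;\equiv\;\esohom .
\]
The logic on the right admits arbitrary products and arbitrary Boolean
combinations of comparisons. Its only restriction, apart from the linear bounds,
is that compared terms must have the same degree. This extends the
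characterisation of Gr\"adel and Wilke from addition to multiplication and answers
both of their questions.

We also refine their separation theorem to a complete classification
(Theorem~\ref{thm:arity}). Over inclusion-exclusion logic, independence atoms with
arities $(p,q,r)$ define those with arities $(p',q',r')$ precisely when none of
the numbers $p+r$, $q+r$ and $p+q+r$ increases. Here $1\le p\le q$ are the lengths
of the two independent tuples and $r$ is the length of the condition. The first
inequality remains necessary in the presence of arbitrary downwards closed and
union closed atoms.

One would like to replace homogeneity by its semantic counterpart, closure under
scalar multiplication. We prove that this is possible after adding one
divisibility atom (Theorem~\ref{thm:div}). Whether it is possible without that
atom we do not decide unconditionally. We show that the question is equivalent to
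a problem in Diophantine geometry (Theorem~\ref{thm:height}), and that the answer
is negative under conjectures of Batyrev--Manin and Colliot-Th\'el\`ene
(Proposition~\ref{prop:conj}). For rational weights we obtain a semantic
characterisation without any additional atom (Theorem~\ref{thm:re}). This last
result relies on a recent preprint of Bhargava and Burungale \cite{BB26}, which is
not used elsewhere.

\subsection*{Related work}
Multiteams were studied by Durand et al.\ \cite{DHKMV18a}. We use the semantics of
\cite{GW}, whose additive part is investigated further by Wilke \cite{Wil22}. The
encoding of several functions in one multiteam, and the idea of adding two
witnesses with equal supports, are taken from \cite{GW}.

The closest analogues of our main result concern probabilistic teams. There,
conditional independence logic has been characterised by variants of existential
second-order logic \cite{DHKMV18b,HKVV20}, and Hannula et al.\ \cite{HHKKV19}
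reduced conditional independence and marginal identity to plain independence.
Those proofs form products of distributions, for which a multiteam has no room.
The outcome differs as well: with real weights only topologically closed
properties are definable \cite{HKVV20,GW}, whereas our second-order logic contains
strict inequalities. Hannula and Virtema \cite{HV22} transferred the separation
theorem of \cite{GW} to probabilistic teams. Arity fragments of independence logic
under team semantics are studied in \cite{GHK13}.

Our second-order logics belong to metafinite model theory \cite{GG98}. Computing
with digits is a familiar way to extend built-in arithmetic to tuples (see
\cite{Sch05}), and Pell's equation is a classical tool for Diophantine
definitions (see \cite{Mat93}).

\section{Multiteam Semantics}

We recall the framework of \cite{GW}. Structures $\fA$ are finite and relational,
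and $n\ge2$ always denotes the size of the universe $A$. A \emph{multiteam} $M$
with domain $\bar x=(x_1,\dots,x_k)$ is a finite multiset of assignments
$\bar x\mapsto\bar a\in A^k$. We identify it with the function $f\colon A^k\to\N$
that gives the multiplicities, and put $|f|:=\sum_{\bar a}f(\bar a)$. The support
of $f$ is the \emph{underlying team}. For first-order $\zeta$, we write $M_\zeta$
for the part of $M$ consisting of the assignments that satisfy $\zeta$.

\subsection*{Atoms}
The \emph{inclusion} atom $\bar x\incl\bar y$ says that
$|M_{\bar x=\bar a}|=|M_{\bar y=\bar a}|$ for all $\bar a$. The \emph{exclusion}
atom $\bar x\mid\bar y$ says that no value of $\bar x$ is also a value of
$\bar y$, and $\const(x)$ says that $x$ takes at most one value.

The \emph{table} of $M$ for the \emph{conditional independence} atom
$\bar x\ind_{\bar z}\bar y$ is the function
$(\bar a,\bar b,\bar c)\mapsto|M_{\bar x\bar y\bar z=\bar a\bar b\bar c}|$. Fixing
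$\bar c$ gives a matrix, which we call a \emph{slice}. The atom holds if every
slice has rank at most one; this is the usual statistical condition. The
\emph{type} of the atom is the triple $(p,q,r)$ of the lengths of
$\bar x,\bar y,\bar z$. We write $\ind_{p,q,r}$ for the atoms of this type,
$\ind_c$ for the atoms of all types, and $\ind$ for those with $r=0$.

As in \cite{GW}, every atom is required to be \emph{invariant under
multiplication}: for $k\ge1$, it holds in $f$ if, and only if, it holds in $kf$.
An atom is \emph{downwards closed} if its truth passes from $f$ to all $g\le f$,
and \emph{union closed} if it passes from $f$ and $g$ to $f+g$. By invariance,
downwards closed atoms depend only on the support.

\subsection*{Formulae}
The logic $\fom[\Omega]$ is built from first-order literals and atoms in $\Omega$
by $\land,\lor,\exists,\forall$. We assume that no variable is requantified. An
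\emph{annotation} $F$ of a formula assigns a multiteam $F_\eta$ to each node
$\eta$ of its syntax tree, such that
\begin{equation}\label{eq:ann}
\begin{aligned}
 F_{\eta\land\eta'}&=F_\eta=F_{\eta'}, &
 F_{\forall y\,\eta}(\bar a)&=F_\eta(\bar a,b)\quad\text{for all }b\in A,\\
 F_{\eta\lor\eta'}&=F_\eta+F_{\eta'}, &
 F_{\exists y\,\eta}(\bar a)&=\textstyle\sum_{b\in A}F_\eta(\bar a,b).
\end{aligned}
\end{equation}
Thus a disjunction splits the multiteam, and an existential quantifier picks one
value for each occurrence of an assignment. The annotation is \emph{witnessing}
if every leaf holds in its multiteam, where a literal has to hold for all
assignments in the support. We have $\fA\models_f\phi$ if some witnessing
annotation has $f$ at the root. If $\phi$ contains $\ell$ universal quantifiers,
then $|F_\eta|\le|f|n^\ell$ for all $\eta$.

First-order formulae are evaluated assignment by assignment. For first-order
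$\zeta$, the abbreviation $\zeta\to\chi$ stands for
$\neg\zeta\lor(\zeta\land\chi)$, and it holds in $M$ exactly when $\chi$ holds in
$M_\zeta$. All formulae that we construct are true in the empty multiteam, so
\emph{we assume throughout that the given multiteam $f$ is not empty}. A
\emph{property} is an isomorphism-closed class $\cP$ of pairs $(\fA,f)$, with a
fixed vocabulary and arity. Properties definable in $\fom[\Omega]$ are
\emph{closed under scalar multiplication}: if they contain $(\fA,f)$, then they
contain $(\fA,kf)$ for all $k\ge1$.

\section{Systems of Equations in Logics with Multiteam Semantics}

We shall describe properties by systems of constraints on $f$ and on unknown
functions $h\colon A^k\to\N$, possibly of arity $0$. A tuple of such functions is
\emph{$\ell$-bounded} if each of them satisfies $|h|\le|f|n^\ell$. Since $n\ge2$,
constant factors can always be absorbed by increasing $\ell$. Systems may mention
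two distinct elements $c_0,c_1\in A$ as parameters; their choice will never
matter.

A \emph{linear term} is a finite sum of terms $\Sigma_{\bar v}\{h\bar w:\alpha\}$.
Here $h$ is $f$ or an unknown, $\bar w$ consists of variables and parameters,
$\alpha$ is first-order, and the sum is over the values of $\bar v$ that satisfy
$\alpha$. A \emph{linear equation} has the form $\forall\bar u\,(s=t)$ for linear
terms $s,t$. Inequalities $s\le t$ are obtained by adding a slack unknown. A
\emph{system over $\Omega$} is a finite set of linear equations and \emph{atomic
constraints}. The latter say that an unknown, read as a multiteam, satisfies a
given atom from $\Omega$.

\begin{lemma}\label{lem:system}
For every system $S$ over $\Omega$ and every $\ell$ there is a formula $\phi$ such
that $\fA\models_f\phi$ if, and only if, $S$ has an $\ell$-bounded solution for
some $c_0\ne c_1$. We may take $\phi$ in $\fom[\incl,{}\mid{},\Omega]$, or
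alternatively in $\fom[\ind,\Omega]$.
\end{lemma}

\begin{proof}
Let $\bar x$ be the domain of $f$, let $h_1,\dots,h_m$ be the unknowns, and put
\[
 \phi:=\exists c_0\exists c_1\bigl(\const(c_0)\land\const(c_1)\land c_0\ne c_1\land
 \forall z_1\dots\forall z_\ell\,\exists\bar y_1\exists\mu_1\dots
 \exists\bar y_m\exists\mu_m\;\chi\bigr),
\]
where the length of $\bar y_i$ is the arity of $h_i$. The multiteam $N$ at $\chi$
has size $|f|n^\ell$, and it encodes the functions
\[
 f(\bar a)=|N_{\bar z=c_0\dots c_0\,\land\,\bar x=\bar a}|,\qquad
 h_i(\bar a)=|N_{\mu_i=c_1\,\land\,\bar y_i=\bar a}| .
\]
The choices for different $i$ do not interfere, so the tuples that can be encoded
are exactly the $\ell$-bounded ones. The formula $\chi$ has one conjunct for each
constraint. An atomic constraint $\beta$ on $h_i$ becomes
$\mu_i=c_1\to\beta(\bar y_i)$.

Consider a linear equation $\forall\bar u\,(s=t)$. A summand
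$\Sigma_{\bar v}\{h_i\bar w:\alpha\}$ counts the pairs, consisting of an
occurrence of an assignment in $N$ and a value for $\bar v$, that satisfy
$\alpha\land\mu_i=c_1\land\bar y_i=\bar w$. Summands with $f$ are similar. We use
one long tuple $\bar v$ for all summands, fixing unused coordinates to $c_0$ and
giving each summand its own tag over $\{c_0,c_1\}$. Then $s$ and $t$ count the
pairs that satisfy certain first-order formulae $\sigma(\bar u,\bar v)$ and
$\tau(\bar u,\bar v)$. Write $\nu=[\sigma]$ for
$(\sigma\land\nu=c_1)\lor(\neg\sigma\land\nu=c_0)$. The equation is expressed by
\[
 \forall\bar u\,\forall\bar v\,\exists\nu\,\exists\lambda\,
 \bigl(\nu=[\sigma]\land\lambda=[\tau]\land\bar u\nu\incl\bar u\lambda\bigr).
\]

It remains to eliminate atoms. We have
$\const(c)\equiv\forall y\,(y=c\lor y\mid c)$, and also $\const(c)\equiv c\ind c$.
Finally, once $c_0\neq c_1$ are constant, $\bar x\incl\bar y$ is equivalent to
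\[
 \forall a\,\forall\bar z\,\bigl(((a=c_0\land\bar z=\bar x)\lor
 (a=c_1\land\bar z=\bar y))\to a\ind\bar z\bigr).
\]
Indeed, the non-zero rows of the relevant matrix are the multisets of values of
$\bar x$ and of $\bar y$. They have the same sum, so they are proportional only if
they are equal.
\end{proof}

We next add multiplication. A \emph{product system of type $(p,q,r)$} consists of
linear equations, in which the constant $1$ may now be used like a nullary
function, and of \emph{product equations}
\[
 \forall\bar x\,\forall\bar y\,\forall\bar z\quad
 P(\bar x,\bar y,\bar z)=U(\bar x,\bar z)\cdot V(\bar y,\bar z).
\]
Here $P,U,V$ are unknowns, and $\bar x,\bar y,\bar z$ are disjoint tuples of
distinct variables, of length at most $p,q,r$, respectively. We also consider
solutions of product systems with values in $\Q_{\ge0}$. The next lemma shows that
independence simulates such systems up to an unknown positive unit $e$.

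\begin{lemma}\label{lem:unit}
Let $p,q\ge1$, let $\Pi(f,\bar h)$ be a product system of type $(p,q,r)$, and let
$\ell\in\N$. There are a number $\ell'$ and a system $S$ over $\ind_{p,q,r}$,
whose unknowns include $\bar h$ and a nullary symbol $e$, with the following
properties.
\begin{enumerate}
\item[(a)] Every $\ell$-bounded solution of $\Pi$ extends to an $\ell'$-bounded
solution of $S$ with $e=1$.
\item[(b)] In every solution of $S$ we have $e\ge1$, and $(f/e,\bar h/e)$ solves
$\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar o_i$ denote a tuple $c_i\dots c_i$ of the appropriate length. The system
$S$ contains the linear equations of $\Pi$, with $1$ replaced by $e$. To make $e$
positive, we add nullary unknowns $X,Y,Z$ and require that
\begin{equation}\label{eq:pell}
 X=2Y+e,\qquad Y\ge|f|,\qquad
 \operatorname{rank}\begin{pmatrix}X&Z\\Z&Y\end{pmatrix}\le1 .
\end{equation}
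The last condition is an atomic constraint on a table which has these four
entries in the rows and columns $\bar o_0,\bar o_1$ of one slice, and is zero
elsewhere.

If $e=0$, then $Z^2=2Y^2$ with $Y\ge1$, which is impossible. On the other hand,
$u^2-2v^2=1$ has the solution $(3,2)$, and each positive solution $(u,v)$ yields
the larger solution $(3u+4v,2u+3v)$, where $2u+3v\le6v$. So there is a solution
with $|f|\le v^2\le36|f|$. Then $X=u^2$, $Y=v^2$ and $Z=uv$ are of size $O(|f|)$
and satisfy \eqref{eq:pell} with $e=1$.

Now consider a product equation. Padding with $c_0$, and extending the functions
by zero, we may assume that its tuples have lengths exactly $p,q,r$. Since $e>0$,
the condition $eP=UV$ holds if, and only if, for each value of $\bar z$ the
bordered matrix
\[
 \begin{pmatrix}e&V(\cdot,\bar z)\\U(\cdot,\bar z)&P(\cdot,\cdot,\bar z)\end{pmatrix}
\]
has rank one. This matrix has one row and one column too many. For
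$i,j\in\{0,1\}$, let $T_{ij}$ be the table whose slices arise from it by deleting
row $\bar o_i$ and column $\bar o_j$ and moving the border into their place. These
four tables are defined by linear equations, and we require each to satisfy the
independence atom. Every entry of $P$ occurs in one of them together with the
corresponding entries of the border. Hence these constraints are equivalent to
$eP=UV$, that is, to $P/e=(U/e)(V/e)$. This proves (b). For (a) it remains to
note that $|T_{ij}|\le n^re+|U|+|V|+|P|$.
\end{proof}

\section{Comparison of Logics with Different Independence Atoms}

In team semantics, inclusion and exclusion define all independence atoms. For
multiteams they define no non-trivial one \cite{GW}. We now determine which
independence atoms have to be added in order to define a given one. By symmetry it
suffices to consider types with $p\le q$.

\begin{theorem}\label{thm:arity}
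Let $1\le p\le q$ and $1\le p'\le q'$, and let $\gamma$ be an independence atom of
type $(p',q',r')$ with pairwise distinct variables.
\begin{enumerate}
\item[(1)] $\gamma$ is definable in $\fom[\incl,{}\mid{},\ind_{p,q,r}]$ if, and
only if,
\begin{equation}\label{eq:three}
 p'+r'\le p+r,\qquad q'+r'\le q+r,\qquad p'+q'+r'\le p+q+r .
\end{equation}
\item[(2)] If $p'+r'>p+r$, then $\gamma$ is not definable in
$\fom[\Omega,\ind_{p,q,r}]$ for any collection $\Omega$ of atoms each of which is
downwards closed or union closed.
\end{enumerate}
\end{theorem}

In particular, unconditional atoms of type $(p,q,0)$ define $\gamma$ over
inclusion-exclusion logic exactly when $p\ge p'+r'$ and $q\ge q'+r'$. The proof of
(2) also works for $p=r=0$, where the added atoms are trivially true, and it then
gives the separation theorem of \cite{GW}.

Let us first explain the positive direction. Each slice of $f$ is a product
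$uv^{\top}$, and we want to treat many slices with a single matrix of rank one.
Simply concatenating their factors fails, since a large $u$ from one slice would
be multiplied by a large $v$ from another. We therefore write each slice as a sum
of two products in which all factors are $O(\sqrt{|f|})$.

\begin{proof}[Proof that \eqref{eq:three} is sufficient]
Let $\gamma=\bar x\ind_{\bar z}\bar y$. Take unknowns $U_0,U_1$ with arguments
$\bar x\bar z$, unknowns $V_0,V_1$ with arguments $\bar y\bar z$, and unknowns
$E,E',G,G'$ with arguments $\bar z$. Consider the equations
\begin{equation}\label{eq:balanced}
 f=U_0V_0+U_1V_1,\qquad EV_1=GV_0,\qquad E'U_1=G'U_0,\qquad E+E'=1 .
\end{equation}
In a solution over $\Q_{\ge0}$, for each value of $\bar z$ one of $E,E'$ is
positive. So $V_1$ is a multiple of $V_0$, or $U_1$ is a multiple of $U_0$, and the
slice of $f$ has rank at most one.

Conversely, let $f$ satisfy $\gamma$ and put $B:=\lceil\sqrt{|f|}\,\rceil$. For a
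zero slice let $E=1$ and let all other unknowns vanish. A non-zero slice is
$uv^{\top}$ for vectors $u,v$ over $\N$, whose largest entries $a,b$ satisfy
$ab\le B^2$. Assume that $b\le B$; the case $a\le B$ is symmetric. Put
$G:=\lfloor B/b\rfloor\ge B/(2b)$, and write $u=U_0+GU_1$ by division with
remainder. Further, put $V_0:=v$, $V_1:=Gv$, $E:=1$ and $E':=G':=0$. This solves
\eqref{eq:balanced}. The entries of $U_1$ are at most $a/G\le2ab/B\le2B$, and
those of the other unknowns are at most $B$.

Each product in \eqref{eq:balanced} has the form $U(\bar x,\bar z)V(\bar y,\bar z)$,
possibly with dummy arguments. We reduce it to type $(p,q,r)$. Choose $i\le p'$,
$j\le q'$ and $k\le r'$ with
\[
 i+k\le p,\qquad j+k\le q,\qquad (p'-i)+(q'-j)+(r'-k)\le r .
\]
If $p'\le p$ and $q'\le q$, take $i=p'$, $j=q'$ and $k=\min(r',p-p',q-q')$.
Otherwise take $i=\min(p,p')$, $j=\min(q,q')$ and $k=0$. In both cases the last
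condition follows from \eqref{eq:three}. Split $\bar x=\bar x_1\bar x_2$,
$\bar y=\bar y_1\bar y_2$ and $\bar z=\bar z_1\bar z_2$, with first parts of
lengths $i,j,k$. For new $k$-tuples $\bar w,\bar w'$, consider the equation
\[
 P(\bar x_1\bar w,\ \bar y_1\bar w',\ \bar x_2\bar y_2\bar z_2)
 =U(\bar x,\bar w\bar z_2)\cdot V(\bar y,\bar w'\bar z_2).
\]
After rearranging the arguments of $U$ and $V$ by linear equations, this is a
product equation of type $(p,q,r)$. The original product is obtained for
$\bar w=\bar w'=\bar z_1$, and the intended values of $P$ are at most
$4B^2\le16|f|$.

We thus have a product system of type $(p,q,r)$ which has an $\ell$-bounded
solution, for a fixed $\ell$, whenever $f$ satisfies $\gamma$. If it has a
rational solution for some $f/e$, then $f$ satisfies $\gamma$. By
Lemmas~\ref{lem:unit} and~\ref{lem:system}, $\gamma$ is definable.
\end{proof}

For the negative directions, suppose that $\phi$ defines $\gamma$, and that $m$ of
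its leaves are atoms from $\ind_{p,q,r}$. We call these the \emph{independence
leaves}. Fix a structure of size $n$. The \emph{shape} of an annotation is the
list of the supports of its multiteams. There are only finitely many shapes.

\begin{proof}[Proof of (2)]
Fix $\bar a_0\in A^{p'}$. For each function
$\kappa\colon A^{p'}\times A^{r'}\to\{1,\dots,K\}$ with $\kappa(\bar a_0,\cdot)=1$,
put
\[
 f_\kappa(\bar a,\bar b,\bar c):=\kappa(\bar a,\bar c)\cdot
 \kappa(b_1\dots b_{p'},\bar c).
\]
These $K^{n^{r'}(n^{p'}-1)}$ multiteams all satisfy $\gamma$. If
$\kappa\ne\kappa'$, then some slice of $f_\kappa+f_{\kappa'}$ is
$uv^\top+u'v'^\top$, where $u,u'$ are linearly independent and so are $v,v'$. This
slice has rank two, so $f_\kappa+f_{\kappa'}$ violates $\gamma$.

Choose a witnessing annotation for each $f_\kappa$. Record its shape and, at each
independence leaf, the $n^{p+r}$ row sums of the slices of the table. These sums
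are $O(K^2)$, so there are $O(K^{2mn^{p+r}})$ different records, with constants
that do not depend on $K$.

Suppose that two of these annotations have the same record. Their sum satisfies
\eqref{eq:ann}. It satisfies the union closed atoms, and also the literals and
downwards closed atoms, because the supports are unchanged. At an independence
leaf, corresponding slices have rank at most one and the same vector of row sums.
All their columns are multiples of this vector, so their sum has rank at most one
as well. The sum of the annotations is therefore witnessing, a contradiction.

Hence the records are distinct, and $K\to\infty$ gives
$n^{r'}(n^{p'}-1)\le2mn^{p+r}$. As this holds for all $n$, we have $p'+r'\le p+r$.
\end{proof}

\begin{proof}[Proof that \eqref{eq:three} is necessary]
The first inequality follows from (2). Let $W$ be the variety of complex tables of
type $(p,q,r)$ whose slices have rank at most one. It is irreducible, has
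dimension $n^r(n^p+n^q-1)$, and spans the whole space of dimension $n^{p+q+r}$.
Its non-zero points over $\N$ are Zariski dense. Define $W'$ in the same way for
$(p',q',r')$. Since $W'$ is irreducible and there are finitely many shapes, there
is a set $\mathcal F$ of witnessing annotations of one shape whose roots are
Zariski dense in $W'$.

We claim that if a linear combination $\Delta$ of members of $\mathcal F$, with
integer coefficients, has zero tables at all independence leaves, then its root
$\Delta_0$ is zero. Let $F\in\mathcal F$ have root $F_0$. For large
$\lambda\in\N$, the vector $\lambda F+\Delta$ is non-negative and has the same
shape as $F$. It satisfies \eqref{eq:ann} and the inclusion atoms, which are
homogeneous linear equations. Its tables at the independence leaves are those of
$\lambda F$. So it is a witnessing annotation, and $\lambda F_0+\Delta_0\in W'$.
Since this holds for infinitely many $\lambda$, it holds for $\lambda=1$. By
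density, $W'+\Delta_0\subseteq W'$.

In particular $\Delta_0\in W'$. If it had a non-zero slice $uv^\top$, we could add
$u'v'^\top$, with $u'$ independent of $u$ and $v'$ independent of $v$, and obtain
a slice of rank two. This proves the claim.

By the claim there is a linear map $\Lambda$ that computes the root of each
$F\in\mathcal F$ from its $m$ tables at the independence leaves. Thus $W'$ lies in
the Zariski closure of $\Lambda(W^m)$. Comparing dimensions gives
$n^{q'+r'}\le2mn^{q+r}$, and comparing linear spans gives
$n^{p'+q'+r'}\le mn^{p+q+r}$. Since $n$ is arbitrary, the remaining two
inequalities follow.
\end{proof}

\section{Independence Logic and Existential Second-Order Logic}

Numerical terms are formed by the rules
\[
 t::=0\mid1\mid g\bar x\mid t+t\mid t\cdot t\mid\Sigma_{\bar x}\{t:\alpha\},
\]
where $g$ is a function symbol and $\alpha$ is a first-order formula about $\fA$.
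The formulae of $\fomts$ are built from first-order literals and comparisons
$t=t'$, $t\le t'$ and $t<t'$ by the Boolean connectives and by quantifiers over
$A$. In contrast to \cite{GW}, we admit the constant $1$ and negated comparisons.
Formulae can also be evaluated for functions with values in $\Q_{\ge0}$.

\begin{definition}
The logic $\esomts$ consists of the sentences
\[
 (\exists g_1\preceq|f|n^{\ell_1})\dots(\exists g_m\preceq|f|n^{\ell_m})\;
 \theta(f,g_1,\dots,g_m)
\]
with $\theta\in\fomts$, where $g_i$ ranges over the $\N$-valued functions with
$|g_i|\le|f|n^{\ell_i}$. Degrees of terms are defined as for homogeneous
polynomials: $1$ has degree $0$, the term $g\bar x$ has degree $1$, and $0$ has
every degree. Degrees add under products, and they are preserved by $\Sigma$ and by
sums of terms of equal degree. The \emph{homogeneous fragment} $\esohom$ consists
of the sentences in which both sides of each comparison have a common degree.
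\end{definition}

The logic $\mathrm{ESO}^{\mathsf{mts}}[+]$ of \cite{GW} is contained in the
homogeneous fragment. The truth of a homogeneous formula $\theta$ does not change
when all functions are multiplied by the same positive rational. Notice that
$|f|n^{\ell}$ and $|g_i|$ are terms of degree one. \emph{We may therefore always
assume that $\theta$ contains the bounds as conjuncts.}

\begin{theorem}\label{thm:main}
The logics $\fom[\ind]$, $\fom[\ind_c]$ and $\esohom$ define the same properties.
\end{theorem}

The main step is to evaluate arbitrary polynomials without leaving the linear
bounds. We use long multiplication in a base so small that the product of two
digits can still be stored.

\begin{lemma}\label{lem:digits}
For every sentence $\theta(f,\bar g)\in\fomts$ and every $\ell$ there are numbers
$p,\ell'$ and a product system $\Pi$ of type $(p,p,0)$, whose unknowns include
$\bar g$, with the following properties.
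\begin{enumerate}
\item[(a)] Every $\ell$-bounded $\bar g$ satisfying $\theta(f,\bar g)$ extends to
an $\ell'$-bounded solution of $\Pi$.
\item[(b)] Every solution of $\Pi$ in which $f$ and the unknowns take values in
$\Q_{\ge0}$ satisfies $\theta(f,\bar g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: quadratic equations.} Write $\theta$ in negation normal form, using
only unnegated comparisons $\le$ and $<$. For each subterm $t$ and each subformula
$\eta$, introduce an \emph{auxiliary} function $[t]$ or $[\eta]$ of its free
variables. For terms we impose the defining equations, such as
$[t\cdot t']=[t][t']$ and
$[\Sigma_{\bar y}\{t:\alpha\}]=\Sigma_{\bar y}\{[t]:\alpha\}$. For formulae we
impose $[\theta]=1$ and the following conditions, for all values of the variables.
\[
\begin{array}{l@{\qquad}l}
 \eta\text{ is a literal}: & [\eta]\le\Sigma\{1:\eta\}\quad\text{(a sum over the empty tuple)};\\
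 \eta\text{ is }t\le t': & [\eta][t]\le[\eta][t'];\\
 \eta\text{ is }t<t': & [\eta][t]+[\eta]\le[\eta][t'];\\
 \eta\text{ is }\eta'\land\eta'': & [\eta]\le[\eta']\text{ and }[\eta]\le[\eta''];\\
 \eta\text{ is }\eta'\lor\eta'': & [\eta]\le[\eta']+[\eta''];\\
 \eta\text{ is }\forall y\,\eta': & [\eta]\le[\eta'];\\
 \eta\text{ is }\exists y\,\eta': & [\eta]\le\Sigma_y\{[\eta']\}.
\end{array}
\]
Auxiliary slack functions turn the inequalities into equations. In a solution over
$\Q_{\ge0}$, induction shows that $[\eta]>0$ implies $\eta$, so $\theta$ holds.
Conversely, suppose that $\theta$ holds for an $\ell$-bounded $\bar g$. Taking for
$[\eta]$ the truth value of $\eta$, we get a solution over $\N$ all of whose values
are at most $(|f|n)^K$, for a constant $K\ge1$.

Each of these equations can be written as $\forall\bar x\,(L=R)$, where $L$ and $R$
are sums of terms $\Sigma_{\bar y}\{h\bar w\cdot h'\bar w':\alpha\}$, and $h,h'$
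are function symbols or the constant $1$.

\emph{Step 2: digits.} Let $J:=2K$. The system $\Pi$ has a nullary unknown $B$,
with intended value $\lceil\sqrt{|f|n}\,\rceil\ge2$. For each symbol $h$ from
Step~1 it has unknowns $h_0,\dots,h_J$, called digits, which represent $h$ as
$\sum_jh_jB^j$. For each product of two digits, or of $B$ and a digit, it has an
unknown defined by a product equation, with disjoint variables for the two
factors. There are three kinds of symbols.
\begin{itemize}
\item An auxiliary symbol $h$ does not itself occur in $\Pi$. Its intended digits
are those of its expansion in base $B$, which suffice because $(|f|n)^K<B^{J+1}$.
\item If $h$ is $f$ or some $g_i$, then $\Pi$ contains the equations $h=h_0+Bh_1$
and $h_j=0$ for $j\ge2$. The intended digits satisfy $h_0<B$ and $h_1\le n^\ell B$.
\item The digits of the constant $1$ are fixed to be $1,0,\dots,0$.
\end{itemize}
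Substituting these representations gives $L=\sum_{j=0}^{2J}L_jB^j$ and
$R=\sum_{j=0}^{2J}R_jB^j$, where $L_j$ and $R_j$ are linear terms in the products
of digits. We replace $L=R$ by the equations
\begin{equation}\label{eq:carry}
 L_j-R_j+\rho_{j-1}=B\rho_j\quad(0\le j\le2J),\qquad\text{where }\rho_{-1}=\rho_{2J}=0 .
\end{equation}
Each remaining carry $\rho_j(\bar x)$ is the difference of two new unknowns, whose
products with $B$ are defined by product equations. After moving negative terms to
the other side, \eqref{eq:carry} consists of linear equations. This completes the
description of $\Pi$.

Given a solution over $\Q_{\ge0}$, define the auxiliary functions as
$\sum_jh_jB^j$. Multiplying the $j$th equation in \eqref{eq:carry} by $B^j$ and
summing gives $L=R$. By Step~1, this proves (b).

For (a), take the intended values and put
$\rho_j:=B^{-j-1}\sum_{i\le j}(L_i-R_i)B^i$. Since $L=R$, these numbers are
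integers and $\rho_{2J}=0$, and they solve \eqref{eq:carry}. All digits are at most
$n^{O(1)}B$, so $L_j$ and $R_j$ are at most $n^{O(1)}B^2$, and the carries have
absolute value at most $n^{O(1)}B$. Thus every unknown has $n^{O(1)}$ entries,
each at most $n^{O(1)}B^2$. As $B^2\le4|f|n$, the solution is $\ell'$-bounded for a
constant $\ell'$.
\end{proof}

Applying Lemmas~\ref{lem:digits}, \ref{lem:unit} and~\ref{lem:system} in this
order, we obtain the following simulation. It does not assume homogeneity.

\begin{prop}\label{prop:sim}
For every sentence $\theta(f,\bar g)\in\fomts$ and every $\ell$ there is a formula
$\phi\in\fom[\ind]$ with the following properties.
\begin{enumerate}
\item[(a)] If $\theta(f,\bar g)$ holds for some $\ell$-bounded $\bar g$, then
$\fA\models_f\phi$.
\item[(b)] If $\fA\models_f\phi$, then $\theta(f/e,\bar g/e)$ holds for some
integer $e\ge1$ and some $\N$-valued $\bar g$.
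\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $\fom[\ind]$ is contained in $\fom[\ind_c]$. A formula of $\fom[\ind_c]$ is
translated into $\esohom$ by quantifying over an annotation, which is
$\ell$-bounded for a fixed $\ell$. The equations \eqref{eq:ann} have degree one. A
literal $\alpha$ at a leaf $\eta$ becomes
$\forall\bar x\,(F_\eta\bar x=0\lor\alpha)$. An independence atom says that the
$2\times2$ minors of all slices vanish, and these are equations of degree two.

Finally, consider a sentence of $\esohom$ with first-order part $\theta$, which
includes the bounds, and let $\ell$ be the largest exponent in them. Take $\phi$
from Proposition~\ref{prop:sim}. If the sentence is true, then $\fA\models_f\phi$
by (a). If $\fA\models_f\phi$, then (b) and homogeneity give $\theta(f,\bar g)$
for some $\N$-valued $\bar g$, so the sentence is true.
\end{proof}

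Gr\"adel and Wilke show that a property which depends only on the underlying team
must be downwards closed if it is definable in inclusion-exclusion logic. The same
holds for independence logic with real weights \cite{GW}. With natural
multiplicities, independence removes this restriction.

\begin{cor}
A property that depends only on the underlying team is definable in $\fom[\ind]$
if, and only if, the corresponding class of structures with teams is in NP.
\end{cor}

\begin{proof}
For a definable property, give all assignments multiplicity one and guess a
witnessing annotation. Conversely, by Fagin's Theorem \cite{Fag74}, a class in NP
is defined by an existential second-order sentence with a relation symbol $X$ for
the team. Replace $X\bar x$ by $0<f\bar x$. For each quantified relation $R$ of
arity $k$, quantify a function $g_R\preceq|f|n^k$ and replace $R\bar x$ by
$0<g_R\bar x$. The result is homogeneous, so Theorem~\ref{thm:main} applies.
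\end{proof}

\section{Closure under Scalar Multiplication}

The full logic $\esomts$ can say that $|f|=1$, so it is stronger than independence
logic. It is natural to ask whether closure under scalar multiplication is the
only difference. We first show that it is, once a single atom is added. Let
$\dv(\bar x)$ hold in $M$ if the least positive number among the
$|M_{\bar x=\bar a}|$ divides all of them, or if $M$ is empty. This atom is
invariant under multiplication.

\begin{theorem}\label{thm:div}
\begin{enumerate}
\item[(1)] A property is definable in $\fom[\ind,\dv]$ if, and only if, it is
definable in $\esomts$ and closed under scalar multiplication.
\item[(2)] On multiteams in which some assignment occurs exactly once,
$\fom[\ind]$ and $\esomts$ have the same expressive power.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A function $g$ satisfies $\dv$ if, and only if, $g=d\cdot h$ for a number
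$d\le|g|$ and a function $h$ with $|h|\le|g|$, such that $d=0$ or $h$ takes the
value $1$. Hence the translation by annotations takes $\fom[\ind,\dv]$ into
$\esomts$. Closure under scalar multiplication holds for every logic
$\fom[\Omega]$.

Conversely, let $\cP$ be closed under scalar multiplication and defined by a
sentence with first-order part $\theta(f,\bar g)$. Form the system $S$ given by
Lemmas~\ref{lem:digits} and~\ref{lem:unit}. For each $h$ among $f,\bar g$, add an
unknown $h^*(y,\bar x)$ that equals $e+h(\bar x)$ for $y=c_1$ and equals $e$
otherwise, and require that $h^*$ satisfies $\dv$. The least value of $h^*$ is
$e$, so this says that $e$ divides all values of $h$.

If $(\fA,f)\in\cP$, then the extended system has a suitably bounded solution with
$e=1$. In any solution, $f/e$ and $\bar g/e$ are $\N$-valued and satisfy $\theta$.
So $(\fA,f/e)\in\cP$, and therefore $(\fA,f)\in\cP$. Now apply
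Lemma~\ref{lem:system}.

(2) One direction is given by Theorem~\ref{thm:main}. For the other, apply
Proposition~\ref{prop:sim} to
$\theta\land\forall\bar x\,(f\bar x=0\lor1\le f\bar x)$. If $f$ takes the value
$1$, the new conjunct forces $e=1$ in (b).
\end{proof}

Whether $\dv$ is needed is a question of number theory. A polynomial
$D\in\Z[t,\bar y]$ \emph{defines $\N$ in $\Q$} if $\N$ is the set of those
$t\in\Q$ for which $D(t,\bar y)=0$ has a rational solution. It does so \emph{with
polynomial height} if there is a constant $c$ such that, for each $t\in\N$, some
solution has all numerators and denominators at most $(t+2)^c$ in absolute value.
By the four-square theorem, it makes no difference whether one defines $\N$ or
$\Z$. For a polynomial $D$ that defines $\N$ in $\Q$, put
\[
 \Nat_D(t;\bar u,\bar u',z)\;:=\;
 0<z\ \land\ z^{\deg D}D\bigl(t,(\bar u-\bar u')/z\bigr)=0,
\]
written as an equation between polynomials with coefficients in $\N$. Over
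$\Q_{\ge0}$ this formula implies $t\in\N$. For $t\in\N$ it has witnesses
$\bar u,\bar u',z$ in $\N$, and these are polynomially bounded in $t$ if $D$ has
polynomial height.

\begin{theorem}\label{thm:height}
The following are equivalent.
\begin{enumerate}
\item[(1)] Every property that is definable in $\esomts$ and closed under scalar
multiplication is definable in $\fom[\ind]$.
\item[(2)] The atom $\dv(x)$ is definable in $\fom[\ind]$.
\item[(3)] Some polynomial defines $\N$ in $\Q$ with polynomial height.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:div}, (1) implies (2).

Assume (2), and fix a two-element structure. Apply Theorem~\ref{thm:main} and
expand all sums and first-order quantifiers. This gives a positive Boolean
combination $\theta(a,b,\bar g)$ of conditions $w\ge0$ and $w>0$, for homogeneous
integer polynomials $w$, with the following property. The multiteam with
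multiplicities $a,b$ satisfies $\dv(x)$ if, and only if, $\theta(a,b,\bar g)$ has
a solution in $\N$. Moreover, $\theta$ implies $g_i=O(a+b)$.

For $t\in\N$, the formula $\theta(1,t+1,\bar g)$ thus has a solution in $\N$ of
size $O(t+1)$. Suppose that $t\in\Q_{\ge0}$ and that $\theta(1,t+1,\bar g)$ has a
solution in $\Q_{\ge0}$. Clearing denominators, we find $k\ge1$ such that the
multiplicities $k$ and $k(t+1)$ satisfy $\dv(x)$, so $t\in\N$. We now turn the
conjunction of $\theta(1,t+1,\bar g)$, $t\ge0$ and $\bar g\ge0$ into a single
equation. Express $w\ge0$ by four squares, and $w>0$ by requiring in addition an
inverse of $w$. Express conjunctions by sums of squares and disjunctions by
products. For $t\in\N$, all new witnesses can be chosen with polynomial height.
This proves (3).

Assume (3), and let $\cP$ be closed under scalar multiplication and defined by a
sentence with first-order part $\theta(f,\bar g)$. For each $h$ among $f,\bar g$,
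add a conjunct $\forall\bar x\,\Nat_D(h\bar x;\dots)$. If $\bar g$ obeys the
bounds, then all witnesses can be chosen below $(|f|n)^K$, for a constant $K$. We
therefore use, for each witness, a term $\sum_{j<K}d_j\bar x\cdot(|f|n)^j$ with new
function symbols $d_j$. Their intended values are below $|f|n$, so they are
$\ell$-bounded for a fixed $\ell$. Apply Proposition~\ref{prop:sim} to the
resulting sentence. By (a), the formula $\phi$ holds on $\cP$. In (b), the new
conjuncts make $f/e$ and $\bar g/e$ $\N$-valued. Hence $(\fA,f/e)\in\cP$, and so
$(\fA,f)\in\cP$. This proves (1).
\end{proof}

We expect these statements to be false, because they conflict with the following
two conjectures on smooth projective geometrically integral varieties over $\Q$.
\begin{description}
\item[(BM)] Let $W$ have positive dimension and not be uniruled, and fix a height
associated with an ample divisor. For each $\varepsilon>0$, some dense open subset
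of $W$ has only $O(T^\varepsilon)$ rational points of height at most $T$.
\item[(CT)] If $Y$ is rationally connected, then $Y(\Q)$ is dense in every
connected component of $Y(\R)$ that it meets.
\end{description}
The first is a case of the conjecture of Batyrev and Manin \cite{BM90}, since the
canonical class of $W$ is pseudo-effective \cite{BDPP13}. The second follows from
Colliot-Th\'el\`ene's conjecture \cite[Conjecture~14.1.2]{CTS21}, since the
Brauer--Manin pairing is locally constant on $Y(\R)$.

\begin{prop}\label{prop:conj}
If (BM) and (CT) hold, then the statements in Theorem~\ref{thm:height} are false.
\end{prop}

\begin{proof}
Suppose that $D$ defines $\N$ in $\Q$ with polynomial height. For each $i\in\N$,
choose a zero $P_i$ of $D$ with $t=i$ and polynomial height. Call a closed
subvariety of $\{D=0\}$, defined over $\Q$, \emph{rich} if, for some $\delta>0$ and
infinitely many $T$, it contains at least $T^\delta$ of the points $P_i$ with
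$i\le T$. Let $V$ be a minimal rich subvariety, with exponent $\delta$. By
minimality, $V$ is irreducible, and each of its dense open subsets contains at
least $T^\delta/2$ of these points for infinitely many $T$. In particular, $V$ is
geometrically integral.

Let $\pi$ be the maximal rationally connected fibration of a smooth projective
model of $V$ \cite[IV.5]{Kol96}. It is a rational map, defined over $\Q$, to a
smooth projective variety $W$ that is a point or is not uniruled \cite{GHS03}. Its
general fibres are smooth, projective and rationally connected. We discard a
proper closed subset of $V$ whenever necessary.

Suppose first that $t$ is constant on the general fibre. Then $t$ is a rational
function on $W$, so the points $\pi(P_i)$ are distinct and $\dim W>0$. For
$i\le T$ they have height $O(T^c)$, with a fixed $c$. Every dense open subset of
$W$ contains at least $T^\delta/2$ of them for infinitely many $T$. This
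contradicts (BM) for $\varepsilon<\delta/c$.

Otherwise, some $P_i$ lies on a smooth rationally connected fibre $Y$ on which $t$
is not constant, and a connected neighbourhood of $P_i$ in $Y(\R)$ lies in
$V(\R)$. The function $t$ is not constant on this neighbourhood, so it takes
non-integer values on a non-empty open part of it. By (CT), this part contains a
rational point. This is a rational zero of $D$ with $t\notin\Z$, a contradiction.
\end{proof}

\subsection*{An open problem}
We do not know an unconditional proof that $\dv(x)$ is not definable in
$\fom[\ind]$. By Theorem~\ref{thm:height}, such a proof would have to rule out
every Diophantine definition of $\Z$ in $\Q$ with polynomial height.

\section{Multiteams with Rational Weights}

Suppose now that the multiteams in an annotation may have non-negative rational
weights. By clearing denominators, the property that $\phi$ defines in this
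semantics is
\[
 \phi^{\Q}:=\{(\fA,f):\fA\models_{kf}\phi\text{ for some }k\ge1\}.
\]
The bounds on witnesses then disappear, and so does the question of heights. We
use the theorem of Bhargava and Burungale \cite[Theorem~1]{BB26} that $\Z$ is a
Diophantine subset of $\Q$. It implies that some polynomial $D$ defines $\N$ in
$\Q$. We also use the Davis--Putnam--Robinson--Matiyasevich Theorem, by which
every recursively enumerable relation on $\N$ is Diophantine over $\N$
\cite{Mat93}. A similar characterisation for unbounded existential second-order
logic over the natural numbers is due to Gr\"adel and Gurevich \cite{GG98}.

\begin{theorem}\label{thm:re}
A property has the form $\phi^{\Q}$, for some $\phi\in\fom[\ind]$, if, and only
if, it is recursively enumerable and invariant under multiplication.
\end{theorem}

\begin{proof}
Every property $\phi^\Q$ is clearly recursively enumerable and invariant.
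Conversely, let $\cP$ be such a property. Fix an effective list
$(\fA_c,f_c)_{c\in\N}$ of all pairs of the given vocabulary and arity, where
$\fA_c$ has universe $\{0,\dots,n_c-1\}$. Take a nullary symbol $c$, a unary
symbol $\rho$, and a symbol $h$ of the same arity as $f$. Consider the following
conditions, in which $R$ ranges over the vocabulary, all first-order variables are
universally quantified, and $\rho$ acts on tuples componentwise:
\begin{gather*}
 (\fA_c,f_c)\in\cP,\qquad n_c=\Sigma_x\{1\},\qquad \rho x<n_c,\qquad
 x=y\lor\rho x\ne\rho y,\\
 \bigl(R\bar x\land\rho\bar x\in R^{\fA_c}\bigr)\lor
 \bigl(\neg R\bar x\land\rho\bar x\notin R^{\fA_c}\bigr),\qquad
 h\bar x=f_c(\rho\bar x),\qquad h\bar x\cdot|f|=f\bar x\cdot|h| .
\end{gather*}
Over $\N$ they say that $h$ is proportional to $f$, and that $\rho$ is an
isomorphism from $(\fA,h)$ to a member of $\cP$. The relations between numbers
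that occur here are recursively enumerable. So we can replace them by polynomial
equations, whose witnesses become new functions of the first-order variables. For
every function symbol introduced so far, other than $f$, we then add a conjunct
$\Nat_D$, again with new functions as witnesses, which forces its values into
$\N$. Let $\theta(f,\bar g)$ be the resulting sentence, and take $\phi$ from
Proposition~\ref{prop:sim} with $\ell=0$.

If $(\fA,f)\in\cP$, then $\theta(f,\bar g)$ has a solution over $\N$ with $h=f$.
The same $\bar g$ satisfies $\theta(kf,\bar g)$ for every $k\ge1$, and for large
$k$ it is $0$-bounded with respect to $kf$. Hence $\fA\models_{kf}\phi$.

Conversely, let $\fA\models_{kf}\phi$. Then $\theta(kf/e,\bar g/e)$ holds for some
$e$ and $\bar g$. So $h/e$ is $\N$-valued and proportional to $f$, and
$(\fA,h/e)\in\cP$. The multiteams $f$ and $h/e$ have a common multiple, and
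invariance gives $(\fA,f)\in\cP$.
\end{proof}

Following \cite{GW}, the \emph{team semantical version} of $\phi$ holds for a team
if some multiteam with this support satisfies $\phi$.

\begin{cor}
On non-empty teams, the team semantical versions of the formulae of $\fom[\ind]$
are exactly the recursively enumerable isomorphism-closed classes of structures
with teams.
\end{cor}

\begin{proof}
Every team semantical version is recursively enumerable. Conversely, given such a
class, apply Theorem~\ref{thm:re} to the property that the underlying team belongs
to it.
\end{proof}

\end{document}
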